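\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ac}{\mathfrak{n}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[BMO solvability and connectivity]{BMO solvability and quantitative connectivity for general elliptic operators}
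\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Laplacian in a Corkscrew open set with Ahlfors-David regular boundary, solvability of the Dirichlet problem in $L^p$ forces the weak local John condition. We determine what remains of this for an arbitrary real divergence form operator. The weak-$A_\infty$ property of elliptic measure, and hence BMO-solvability, forces the weak local John condition up to a loss of $\log^\beta$ for every $\beta>1$, and for no $\beta<1$. There is even a BMO-solvable operator with bounded Poisson kernels in a domain in which almost no boundary point is the end of a non-tangential path. We also prove, without any rectifiability hypothesis, that the very weak local John condition implies the weak local John condition. This answers questions of Tapiola and Tolsa, and of Capdevila Jov\'e.
\end{abstract}

\maketitle
{\small\tableofcontents}

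\section{Introduction}

Solvability of the Dirichlet problem with rough data is governed by the absolute continuity properties of elliptic measure. Building on \cite{DKP} and \cite{BL}, Hofmann and Le \cite{HLe} made this precise for any real divergence form operator, in any open set with Ahlfors-David regular (ADR) boundary: BMO-solvability implies that elliptic measure is weak-$A_\infty$, and weak-$A_\infty$ implies $L^p$-solvability for large $p$. They make no connectivity hypothesis. This raises the question of how much connectivity an open set must have for the problem to be solvable.

For the Laplacian, the question was settled by Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT}. Given an ADR boundary and interior Corkscrews, harmonic measure is weak-$A_\infty$ if and only if the boundary is uniformly rectifiable and the {\it weak local John condition} holds. The latter says that every interior point is joined by non-tangential (``carrot'') paths to an ample part of the nearby boundary. The necessity of uniform rectifiability, proved in \cite{HLMN}, does not extend to general operators, by an example of David and Mayboroda \cite{DM}; their domain, however, is very well connected. The necessity of the weak local John condition is proved in \cite{AHMMT} with the Alt-Caffarelli-Friedman formula, which is unavailable for measurable coefficients. In this paper we find the connectivity that general operators require.

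We consider
\begin{equation}\label{eqL}
L=-\dv A\nabla,\qquad A\xi\cdot\xi\geq\Lambda^{-1}|\xi|^2,\qquad \|A\|_\infty\leq\Lambda,
\end{equation}
where $A$ is real, measurable and not necessarily symmetric in an open set $\Omega\subset\ree$. We write $\omega^X$ for elliptic measure, $\sigma$ for surface measure, and $\delta(X)=\dist(X,\pom)$.

Let $\vp:(0,\infty)\to(0,1]$ be non-decreasing. A continuous path that starts at $X\in\Omega$, and stays in $\Omega$ until it ends at $x\in\pom$, is a {\it $\vp$-path} if each of its points $Z\neq x$ satisfies
\begin{equation}\label{eqpath}
\delta(Z)\,\geq\,|Z-x|\;\vp\!\left(\frac{|Z-x|}{\delta(X)}\right).
\end{equation}
A carrot path is a $\vp$-path with $\vp$ constant. We measure departures from this case with
$$\vp_\beta(t):=\big(\log(3+1/t)\big)^{-\beta},\qquad \beta>0.$$
Our first result is that solvability for any one operator forces the weak local John condition, up to a Dini loss. The remaining terminology is explained in Subsection \ref{ssdef}.

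\begin{theorem}\label{t1}
Let $\Omega\subset\ree$, $n\geq2$, be an open set with ADR boundary, and suppose that the elliptic measure of some operator \eqref{eqL} is weak-$A_\infty$. There are $c,\theta>0$, depending only on $n$, $\Lambda$, and the ADR and weak-$A_\infty$ constants, with the following property. If
$$\sum_{k\geq0}\vp(2^{-k})\leq1,$$
then every $X\in\Omega$ with $\delta(X)<\diam\pom$ is joined, by $c\vp$-paths inside $B(X,3\delta(X))$, to all points of a Borel set $F\subset\pom$ with $\sigma(F)\geq\theta\,\delta(X)^n$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\Omega$ has an ADR boundary and satisfies the Corkscrew condition, and that the Dirichlet problem is BMO-solvable for some operator \eqref{eqL}. Then for each $\beta>1$ there is $c>0$ such that $\sigma$-almost every boundary point is the end of a $c\vp_\beta$-path.
\end{corollary}

Indeed, elliptic measure is weak-$A_\infty$ by \cite{HLe}. Apply Theorem \ref{t1}, with a multiple of $\vp_\beta$, to a countable dense set of points $X$. The union of the sets $F$ fills a fixed fraction of every surface ball, so its complement has no points of density.

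Our main result shows that the loss in Theorem \ref{t1} cannot be removed, and that the threshold $\beta=1$ is sharp.

\begin{theorem}\label{t2}
Let $n\geq2$. For each of the following statements there are an ADR set $E\subset\ree$ and a symmetric operator \eqref{eqL} in $\Omega=\ree\setminus E$, with elliptic measure in weak-$A_\infty$, for which that statement holds.
\begin{enumerate}
\item[(i)] The Dirichlet problem is BMO-solvable and $L^p$-solvable for all $1<p<\infty$, and $d\omega^X/d\sigma\leq C\delta(X)^{-n}$ for all $X\in\Omega$. However, $\sigma$-almost no point of $E$ is the end of a carrot path, whatever its constant and starting point.
\item[(ii)] For given $1<p<\infty$ and $0<\beta<1-1/p$, the Dirichlet problem is $L^p$-solvable. However, $\sigma$-almost no point of $E$ is the end of a $c\vp_\beta$-path for any $c>0$.
\end{enumerate}
\end{theorem}

The complement of an ADR set always has Corkscrews. Thus the background hypotheses of \cite{AHMMT} hold in Theorem \ref{t2}, and the connectivity conclusion of that paper fails at almost every point.

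One may ask whether the domain in (i) is an accident of the definition, which demands good access from {\it every} interior point. The {\it very weak local John condition} of \cite{CJ} asks for good access from just one Corkscrew point of each ball, and it too fails in (i). In fact the two conditions always coincide.

\begin{theorem}\label{t3}
Let $\Omega\subset\ree$, $n\geq1$, be an open set with ADR boundary. If $\Omega$ satisfies the very weak local John condition, then it satisfies the weak local John condition, with constants depending only on $n$ and those in the hypotheses. In particular, the local John condition implies the weak local John condition.
\end{theorem}

The last assertion was asked by Tapiola and Tolsa \cite[Problem 8.8]{TT}. Capdevila Jov\'e \cite{CJ} proved Theorem \ref{t3} for uniformly rectifiable boundaries, and posed the ADR case as \cite[Problem 1.4]{CJ}.

These results stop short of a geometric characterization for general operators: we do not claim that the condition in Theorem \ref{t1} is sufficient for the existence of a good operator. We also leave open the case $\beta=1$, and whether $L^p$-solvability lowers the threshold from $1$ to $1-1/p$.

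Several ingredients come from earlier work. Discarding cubes of high density, as we do for Theorem \ref{t1}, is standard; see \cite{HLMN,AHMMT}. In Theorem \ref{t2} we follow \cite{DM} in building a positive solution first, with fluxes that match on circles, and reading off the coefficients afterwards. Part (ii) uses the radial stretching of Meyers \cite{Me}. In Theorem \ref{t3}, the idea that well-connected points can serve as exterior Corkscrews is from \cite{CJ}, which relies on \cite{DJ,Az}. In place of the corona decomposition used there, we pass to a blow-up of least density. This is related to David's induction on density \cite{D}, to the weak separation conditions of \cite{DS}, and to the Lipschitz approximation of minimal surfaces.

Section \ref{s2} collects standard estimates. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, which are independent of one another.

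\subsection{Notation and Definitions}\label{ssdef}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on the parameters in the hypotheses, unless we say otherwise.
\item $\sigma$ is the restriction to $\pom$ of Hausdorff measure $H^n$, normalized to agree with Lebesgue measure on hyperplanes. For $x\in\pom$, $\Delta(x,r):=B(x,r)\cap\pom$.
\item For $X\in\Omega$, $\hat x$ is a nearest boundary point, and $\Delta_X:=\Delta(\hat x,10\delta(X))$.
\item A Whitney cube $I$ of $\Omega$ is closed, with $4\diam I\leq\dist(I,\pom)\leq40\diam I$. It has center $X_I$ and side length $\ell(I)$, and $\Delta_I:=\Delta_{X_I}$.
\item $N_*u(x):=\sup\{|u(Y)|:|Y-x|\leq10\delta(Y)\}$.
\end{list}

\begin{definition}({\bf ADR, Corkscrews}).
The boundary is {\it ADR} if $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<\diam\pom$. The {\it Corkscrew condition} holds if each such $B(x,r)$ contains a point $X\in\Omega$ with $\delta(X)\geq cr$.
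\end{definition}

\begin{definition}({\bf Weak-$A_\infty$, solvability}).
Elliptic measure is {\it weak-$A_\infty$} if there are $C,s>0$ such that, for $x,r$ as above, $Y\in\Omega\setminus B(x,4r)$ and Borel sets $F\subset\Delta(x,r)$,
$$\omega^Y(F)\leq C\big(\sigma(F)/r^n\big)^s\,\omega^Y(\Delta(x,2r)).$$
For $f\in C_c(\pom)$, put $u(X)=\int f\,d\omega^X$. The Dirichlet problem is {\it $L^p$-solvable} if $\|N_*u\|_p\lesssim\|f\|_p$. It is {\it BMO-solvable} if, for $x\in\pom$ and $0<r<10\diam\pom$,
$$\iint_{B(x,r)\cap\Omega}|\nabla u|^2\delta\,\lesssim\, r^n\|f\|^2_{BMO}.$$
\end{definition}

\begin{definition}({\bf Carrot paths, John conditions}).\label{defJ}
A rectifiable path from $X\in\Omega$ to $x\in\pom$ is an {\it $N$-carrot path} if, for each of its points $Z$, the part from $Z$ to $x$ has length at most $N\delta(Z)$. Let $\ac(X)\in[2,\infty]$ be the infimum of the $N\geq2$ such that $X$ is joined by $N$-carrot paths to all points of a Borel set $F\subset\pom$ with $\sigma(F)\geq\delta(X)^n/N$.

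The {\it weak local John condition} holds if $\ac$ is bounded on $\{\delta<\diam\pom\}$. The {\it very weak local John condition} holds, with constant $N_0$, if every $B(x,r)$ with $x\in\pom$ and $r<\diam\pom$ contains a point $X\in\Omega$ with $\delta(X)\geq r/N_0$ and $\ac(X)\leq N_0$. The {\it local John condition} asks that such a point be joined by $N_0$-carrot paths to all of $\Delta(x,r)$.
\end{definition}

\section{Preliminaries}\label{s2}

Let $\pom$ be ADR, let $n\geq2$, and let $G$ be the Green function of $L$, so that $G(Y,X)$ is that of the adjoint $L^*$. In the next lemma, $r$ and $\delta(Y)$ are at most a fixed multiple of $\diam\pom$. The estimates are standard; see \cite[Section 2]{HLe} and \cite[Section 2]{CHM}.

\begin{lemma}\label{lstd}
\begin{enumerate}
\item[(a)] $\omega^Y(\Delta_Y)\geq c$.
\item[(b)] There is $\gamma>0$ such that, if $u\geq0$ is a solution in $\Omega\cap B(x,2r)$ vanishing continuously on $\Delta(x,2r)$, then for every $t>0$ and $Y\in\Omega\cap B(x,r)$,
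$$u(Y)\leq C_t\Big(\frac{\delta(Y)}r\Big)^\gamma\Big(r^{-n-1}\iint_{\Omega\cap B(x,2r)}u^t\Big)^{1/t}.$$
\item[(c)] $\delta(Y)^{n-1}G(X,Y)\leq C\omega^X(\Delta_Y)$ if $|X-Y|\geq\delta(Y)/2$.
\item[(d)] If $\psi\in C_c^\infty(\ree)$ vanishes near $X$, then
$$\int\psi\,d\omega^X=-\iint_\Omega A^T\nabla_YG(X,Y)\cdot\nabla\psi(Y)\,dY.$$
\end{enumerate}
\end{lemma}

Part (b) also holds in the plane. When $\pom$ is unbounded, it implies the maximum principle for bounded solutions. In the plane we shall also use that $G(z,z')\approx1$ when $|z-z'|=\delta(z)/2$. Indeed, $G(z,z')$ is then comparable to the reciprocal of the capacity of $\overline B(z,\delta(z)/2)$ in $\Omega$ \cite{LSW}, and this capacity is comparable to 1 by ADR.

\begin{lemma}\label{lBL}
If elliptic measure is weak-$A_\infty$, then for every $M\geq1$ and $\delta(X)<\diam\pom$,
\begin{equation}\label{eqsmall}
\omega^X(F)\leq C_M\big(\sigma(F)/\delta(X)^n\big)^s,\qquad F\subset\pom\cap B(X,M\delta(X)).
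\end{equation}
Conversely, if \eqref{eqsmall} holds for all such $X$ and all $F\subset\Delta_X$, then elliptic measure is weak-$A_\infty$.
\end{lemma}

The first assertion follows by covering with balls of radius $\delta(X)/10$. The second follows from Lemma \ref{lstd}(a) and the criterion of Bennewitz and Lewis \cite{BL}, as stated in \cite[Lemma 3.2]{HLe}: it suffices that $\omega^X(F)\geq c$ whenever $F\subset\Delta_X$ and $\sigma(F)\geq(1-\eta)\sigma(\Delta_X)$, for some fixed $c,\eta>0$.

Finally, extend $A$ by the identity outside $\Omega$. By Aronson's Gaussian bounds \cite{Ar}, which do not require symmetry, $L$ generates a strong Markov process with continuous paths (cf. \cite{St}). Started at $X$, its position on first leaving $\Omega$ has law $\omega^X$, and likewise for subdomains.

\section{Proof of Theorem \ref{t1}: weak-$A_\infty$ implies access with a Dini loss}\label{s3}

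We show that a trajectory of the process is a $c\vp$-path with probability bounded below. Normalize $\delta(X)=1$, and put $B_0=B(\hat x,2)\subset B(X,3)$. Run the process from $X$ until it leaves $\Omega$, and call the exit point $x$.

A Whitney cube $I$ that meets $B_0$ is {\it heavy} if $\omega^X(\Delta_I)>M\sigma(\Delta_I)$, and {\it light} otherwise. Let $\mathcal G$ be the event that the trajectory leaves $\Omega$ before it leaves $B_0$, and meets no heavy cube. The theorem rests on two claims.

\step{Claim 1.} The constant $M$ can be chosen so that $\PP(\mathcal G)\geq c_0>0$.

\step{Claim 2.} Let $0<r\leq2$ and $0<\tau\leq1/100$. The probability that $\mathcal G$ occurs, and that the trajectory contains a point $Z$ with $r<|Z-x|\leq2r$ and $\delta(Z)\leq\tau r$, is at most $C\tau$.

\medskip
Grant the claims for now. If $\mathcal G$ occurs but the trajectory is not a $c\vp$-path, then the event of Claim 2 occurs with $r=2^{-k}$ and $\tau=2c\vp(2r)$, for some $k\geq-1$. Since $\sum_{k\geq-1}\vp(2^{1-k})\leq3$, the probability of this is at most $6Cc$, which is less than $c_0/2$ for small $c$. So with probability at least $c_0/2$, the trajectory is a $c\vp$-path inside $B_0$. The end points of such trajectories form an analytic set, which contains a Borel set $F$ with $\omega^X(F)\geq c_0/2$. By \eqref{eqsmall}, $\sigma(F)\geq\theta$, as desired.

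\begin{proof}[Proof of Claim 1]
Let $w(Y)$ be the probability, starting at $Y$, of leaving $B_0$ before leaving $\Omega$. It is a solution in $\Omega\cap B_0$ that vanishes on $\pom\cap B_0$. By Lemma \ref{lstd}(b), $w\leq1/2$ at a point of the segment $[\hat x,X]$ at distance $\approx1$ from $\hat x$. Harnack's inequality gives $1-w(X)\geq2c_0$.

Let $O$ be the union of the $\Delta_I$ over heavy cubes. By Vitali's lemma, $\sigma(O)\lesssim1/M$, so $\omega^X(O)\lesssim M^{-s}$ by \eqref{eqsmall}. From any point of a heavy cube, the process exits in $O$ with probability at least $c$, by Lemma \ref{lstd}(a) and Harnack's inequality. By the strong Markov property, the probability of meeting a heavy cube is $\lesssim\omega^X(O)$. It is less than $c_0$ for large $M$.
\end{proof}

\begin{proof}[Proof of Claim 2]
As in the last paragraph, a light cube $I$ is met with probability $\lesssim\omega^X(\Delta_I)\lesssim\ell(I)^n$. Cover $\pom\cap B_0$ by $O(r^{-n})$ surface balls $\Delta(z,r/100)$. If the event occurs and $x\in\Delta(z,r/100)$, then $Z$ lies in a light cube $I\subset B(z,3r)\setminus B(z,r/2)$ with $\ell(I)\leq\tau r$. Let $\mathcal W_\ell$ be the family of Whitney cubes of side $\ell$ in this annulus. By the strong Markov property and Harnack's inequality, it is enough to prove that
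\begin{equation}\label{eqlayer}
\sum_{I\in\mathcal W_\ell}\ell^n\,\omega^{X_I}\big(\Delta(z,r/100)\big)\lesssim\ell\, r^{n-1},\qquad \ell\leq\tau r,
\end{equation}
since we may then sum over dyadic $\ell$ and over $z$.

Put $v=\sum_{I\in\mathcal W_\ell}\ell^{n-1}G(X_I,\cdot)$. It solves $L^*v=0$ in $\Omega\cap B(z,r/4)$, and vanishes on $\pom$. By Lemma \ref{lstd}(c) for $L^*$, and the bounded overlap of the $\Delta_I$,
$$v(Y)\lesssim\sum_{I\in\mathcal W_\ell}\omega^Y_{L^*}(\Delta_I)\lesssim1,\qquad Y\in\Omega\cap B(z,r/4).$$
Take $\psi\geq0$ equal to 1 on $B(z,r/100)$ and supported in $B(z,r/50)$, with $|\nabla\psi|\lesssim1/r$. By Lemma \ref{lstd}(d) and Caccioppoli's inequality at the boundary,
$$\sum_{I\in\mathcal W_\ell}\ell^{n-1}\int\psi\,d\omega^{X_I}=-\iint_\Omega A^T\nabla v\cdot\nabla\psi\lesssim r^{n-1}.$$
This gives \eqref{eqlayer}.
\end{proof}

\section{Proof of Theorem \ref{t2}: solvability without carrot paths}\label{s4}

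We construct a Cantor set $K$ in the plane, and take $E=K\times\re^{n-1}$. The basic piece is a chamber, fenced by a row of tiny discs. Flux arrives from outside and reaches the fence with density $\approx1$. A little of it seeps through the gaps and is focused on one disc inside the chamber. That disc receives a share of flux proportional to its size, although it can be reached only through the gaps. Iterating, we arrange that almost every point of $K$ lies in infinitely many such discs.

Fix $\alpha\in(0,1]$; constants may depend on it. Part (i) will come from $\alpha=1$, and part (ii) from $\alpha<1$.

\step{Step 1: one chamber.}
Identify $\re^2$ with $\mathbb C$. Fix a smooth convex domain $H\subset B(0,5)$ that coincides with the upper half-plane inside $B(0,2)$. Put $\Sigma=\partial H$, $d=\dist(\cdot,\Sigma)$ and $D=B(0,10)$. We use a small constant $\eps$, fixed in Lemma \ref{lwall}, and a parameter $0<\rho\leq\rho_0$, where $\rho_0$ is a small constant. No implicit constant depends on $\rho$.

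Set
$$\lambda(r)=\min\big(1,\max(r,\rho)\big)^{\alpha-1},\qquad \Phi(z)=\lambda(|z|)\,z.$$
Then $\Phi$ maps $H$ onto itself, and $d(\Phi(z))=\lambda(|z|)d(z)$ in $H$. In the polar frame, let $A_0=\alpha^{-1}e_r\otimes e_r+\alpha\, e_\theta\otimes e_\theta$ on $H\cap\{\rho<|z|<1\}$, and let $A_0=I$ elsewhere. In $H$, the solutions of $\dv A_0\nabla u=0$ are the harmonic functions composed with $\Phi$. One such solution is
\begin{align*}
S&=\tau\big(\rho+\im\Phi(z)\big), & \tau&=\eps\rho^{1-\alpha}, & &\text{if }\alpha<1,\\
S&=\tau\Big(\rho+\im\Big(z\log\frac{20}{\rho-iz}\Big)\Big), & \tau&=\eps/\log(1/\rho), & &\text{if }\alpha=1.
\end{align*}
Let $s=S|_\Sigma$. On the flat part of $\Sigma$, $s(x)$ equals $\tau\rho$ if $\alpha<1$, and $\tau(\rho+x\arctan(x/\rho))$ if $\alpha=1$. In both cases $|s|+|s'|\lesssim\tau$ and $|s''|\lesssim\tau/\rho$ along $\Sigma$. Extend $S$ harmonically to $D\setminus H$, with $S=0$ on $\partial D$. The gradient of this extension is $\lesssim\tau\log(1/\rho)\lesssim\eps$. With the explicit formulas, this gives
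\begin{equation}\label{eqS}
\begin{gathered}
|\nabla S|\lesssim\eps\ \text{ in }D,\qquad \tau\rho\leq s(z)\lesssim\tau(\rho+|z|)\ \text{ on }\Sigma,\\
S(it)\approx\eps\rho\,(t/\rho)^\alpha\quad\text{for }\rho/2\leq t\leq\sqrt\rho,
\end{gathered}
\end{equation}
with constants that are also independent of $\eps$.

Choose a maximal family of points $x_j\in\Sigma$, $j\geq1$, for which the discs $B(x_j,s_j)$ are disjoint, where $s_j=s(x_j)$. Then the discs $B(x_j,3s_j)$ cover $\Sigma$. The {\it fence disc} $B_j$ is the closed disc of radius $r_j=s_j/10$ centered on the outer normal at $x_j$, at distance $s_j/2$ from $x_j$. The {\it hidden disc} is $B_0=\overline B(i\rho/2,r_0)$, with $r_0=\rho/10$. The discs $3B_j$, $j\geq0$, are disjoint, and $A_0=I$ on each of them. Put $D'=D\setminus\bigcup_{j\geq0}B_j$.

We need two barriers. Let $e$ be harmonic in $D\setminus\overline H$, with $e=1$ on $\partial D$ and $e=0$ on $\overline H$. Then $e\approx d$ outside $H$. Next, let $P(z,x)\approx d(z)|z-x|^{-2}$ be the Poisson kernel of $H$, and put $b(z)=\rho^\alpha P(\Phi(z),0)$. This is a positive solution in $H$, and
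\begin{equation}\label{eqb}
b\approx1\ \text{ on }B_0,\qquad b(z)\lesssim(\rho/|z|)^\alpha\ \text{ for }|z|\geq\rho.
\end{equation}

Let $w_0,w_1$ solve $\dv A_0\nabla w=0$ in $D'$, with $(w_0,w_1)=(1,0)$ on $\partial D$ and $(w_0,w_1)=(0,r_j)$ on $\partial B_j$. On a circle, $\partial_\nu$ denotes the derivative directed away from its center.

\begin{lemma}\label{lwall}
If $\eps$ and then $\rho_0$ are small enough, we have $w_0\gtrsim s$ on $\Sigma$. Moreover, $\partial_\nu w_0\approx1$ and $|\partial_\nu w_1|\lesssim1$ on every circle of $\partial D'$.
\end{lemma}

\begin{proof}
Let $v=w_0+w_1$ and $M=\max_\Sigma v/s$. By \eqref{eqS}, $S\geq r_j$ on the fence discs and $S\approx\eps\rho$ on $B_0$. The maximum principle on each side of $\Sigma$ gives
$$v\leq(M+C/\eps)S+e\quad\text{in }D'.$$
Let $M$ be attained at $x$, and write $B=B(x,10s(x))$. This disc misses $B_0$, and $\frac12B$ contains a fence disc of radius $\approx s(x)$. The function $(v-s(x))_+$, extended by zero, is a subsolution in $B$ that vanishes on that fence disc. Hence $v(x)\leq s(x)+(1-c)\sup_Bv$, with $c=c(\alpha)>0$. In $B$ we have $S\leq(1+C\eps)s(x)$ and $e\leq Cs(x)$, so
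$$M\leq1+(1-c)\big((M+C/\eps)(1+C\eps)+C\big).$$
For small $\eps$ this bounds $M$. In particular, $v\lesssim r_j$ on $3B_j\setminus B_j$ for all $j\geq0$.

For the lower bound, choose an absolute constant $C_1$ with $e\leq C_1S$ on the fence discs. Then $w_0\geq e-C_1S$ in $D'\setminus H$. At distance $Ts(x)$ from $x\in\Sigma$ along the outer normal, this gives
$$w_0\geq\big(cT-C_1(1+C\eps T)\big)s(x)\geq s(x),$$
provided that $T$ is a large absolute constant and $\eps$ is small. We now fix $\eps$. By Harnack's inequality along segments, with detours along the circles $\partial(2B_j)$, we get $w_0\gtrsim s$ on $\Sigma$, and $w_0\gtrsim r_j$ on $\partial(2B_j)$ for $j\geq1$.

In $H\setminus B_0$, the maximum principle now yields $w_0\geq c(S-C\rho\, b)$. By \eqref{eqS} and \eqref{eqb}, the right side is $\gtrsim\rho$ at $iT'\rho$, for a large constant $T'$. By Harnack's inequality, $w_0\gtrsim r_0$ on $\partial(2B_0)$.

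Both $w_0$ and $w_1$ are harmonic in $3B_j\setminus B_j$ and constant on $\partial B_j$. The bounds on $\partial B_j$ therefore follow from Hopf's lemma and the boundary gradient estimate. The total flux of $w_0$ through $\partial D$ is then $\approx\sum_jr_j\approx1$. Since $1-w_0$ is positive and harmonic in $\{6<|z|<10\}$ and vanishes on $\partial D$, it follows that $\partial_\nu w_0\approx1$ on $\partial D$. There we also have $|\partial_\nu w_1|\lesssim1$, as $0\leq w_1\leq1$.
\end{proof}

Fix a small constant $\kappa$ so that $w:=w_0+\kappa w_1$ satisfies $\partial_\nu w\approx1$ on every circle of $\partial D'$. We have $w=1$ on $\partial D$ and $w=\kappa r_j$ on $\partial B_j$. By the maximum principle on each side of $\Sigma$, $w\gtrsim S+e$. If $\hat z\in\Sigma$ is nearest to $z\in D'$, it follows that
\begin{equation}\label{eqw}
w(z)\gtrsim d(z)+s(\hat z),\qquad\text{unless }z\in H\text{ and }d(z)>s(\hat z).
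\end{equation}

\step{Step 2: cells.}
For a solution $h$ of $\dv\A\nabla h=0$, the {\it flux} on a circle is $\A\nabla h\cdot\nu$ times arclength. The next lemma joins prescribed data across an annulus.

\begin{lemma}\label{lann}
Let $2\leq R_2/R_1\leq M$. Let $g_1,g_2,f_1,f_2$ be functions of the angle $\theta$, with $\int f_1=\int f_2$ and $|g_i'|\leq MR_2$. Suppose that $f_1$, $f_2$ and $g_2-g_1$ take values in $[R_2/M,MR_2]$, and that either both $g_i$ or both $f_i$ are constant. Then in $\{R_1<|z|<R_2\}$ there are a symmetric matrix $\A$, with ellipticity depending only on $M$, and a solution $h$ with $g_1\leq h\leq g_2$, which has values $g_i$ and flux $f_i\,d\theta$ on $|z|=R_i$.
\end{lemma}

\begin{proof}
With $t=(r-R_1)/(R_2-R_1)$, set
$$h=(1-t)g_1+tg_2,\qquad \psi=\int_0^\theta\big((1-t)f_1+tf_2\big),\qquad F=r^{-1}\partial_\theta\psi\,e_r-\partial_r\psi\,e_\theta.$$
The field $F$ is single-valued and divergence free, and $|F|+|\nabla h|\lesssim1$. Either $\partial_\theta h$ or $\partial_r\psi$ vanishes, so $F\cdot\nabla h=r^{-1}\partial_\theta\psi\,\partial_rh\approx1$. Then
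$$\A=\frac{F\otimes F}{F\cdot\nabla h}+I-\frac{\nabla h\otimes\nabla h}{|\nabla h|^2}$$
is symmetric and uniformly elliptic, and $\A\nabla h=F$.
\end{proof}

A {\it cell} is a closed disc, of radius $R$ say, on whose boundary $h=R$ and the flux is $R\,d\theta$. We now fill in the unit cell, except for finitely many smaller cells, its {\it children}.

Let $m$ be a large integer. Take $m^2$ discs $D_i$ of radius $c/m$, such that the closed discs $4\overline{D_i}$ are disjoint and lie in $B(0,1/2)$. In each $D_i$, place a scaled copy of $D'$, which we call a {\it unit}. There we set $h=w/4$ and $\A=aA_0$, with the constant $a$ chosen so that the total flux through $\partial D_i$ is $2\pi/m^2$.

The copy of $B_j$ has radius $\approx r_j/m$. On its boundary, $h=\kappa r_j/4$ and the total flux is $2\pi R_j$, where $R_j\approx r_j/m^2$. Fix $m$ so large that $R_j$ is at most half of that radius and half of that value of $h$. By Lemma \ref{lann}, we can extend $h$ and $\A$ inwards so that the concentric disc of radius $R_j$ is a cell. These cells are the children. Those inside copies of $B_0$ are called {\it hidden}.

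It remains to fill in the region outside the $D_i$. In $W=B(0,1/2)\setminus\bigcup_i4\overline{D_i}$, solve the Neumann problem for a harmonic function $v$ with flux $d\theta$ on $|z|=1/2$, and flux $d\theta/m^2$ on each $\partial(4D_i)$. Choose $\eta>0$ with $|\eta v|\leq1/8$, and set $h=3/4+\eta v$ and $\A=I/\eta$ in $W$. Finally, apply Lemma \ref{lann} in $\{1/2<|z|<1\}$, in $4D_i\setminus2D_i$, and in $2D_i\setminus D_i$, prescribing the value $1/2$ and the flux $d\theta/m^2$ on $\partial(2D_i)$.

Values and fluxes match on every circle, so $h$ is a weak solution, with $0<h\leq1$. The ellipticity constant does not depend on $\rho$. By conservation of flux, the radii of the children add up to 1. Those of the hidden children add up to $\approx\rho$, and every child has radius $\gtrsim\tau\rho\gtrsim\rho^2$. A cell of center $z_0$ and radius $R$ is filled in by scaling, with the solution $R\,h((z-z_0)/R)$.

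\step{Step 3: the Cantor set.}
Put $\rho_k=\min(\rho_0,1/k)$ for $k\geq1$, and $\rho_k=\rho_0$ for $k\leq0$. Let $\tau_k$ be the corresponding value of $\tau$. Cells of generation $k\in\mathbb Z$ are filled in with $\rho=\rho_k$, and their children have generation $k+1$. Start from one cell of generation 0, realize it as a child of a cell of generation $-1$, and so on. These ancestors exhaust the plane. Fill in all cells, and let $K$ be the set of points that lie in a cell of every generation.

We obtain a symmetric, uniformly elliptic $\A$ and a positive solution $h$ in $\mathbb C\setminus K$, with $h\to0$ at $K$. Let $\mu$ be the measure on $K$ that gives each cell a mass equal to its radius. For each cell $C$ we have $K\cap2C\subset\frac12C$. Write $\delta=\dist(\cdot,K)$.

We check that $\mu(B(x,r))\approx r$ for $x\in K$ and $r>0$. Let $C$ be the smallest cell that contains $x$ and has radius at least $r$. Then $K\cap B(x,r)$ is covered by children of $C$ of radius at most $r$. At most $m^2$ of them are hidden. Each of the others has mass comparable to the length of the adjacent arc $\Sigma\cap B(x_j,s_j)$ of its fence, and these arcs are disjoint. This gives the upper bound. Next, the child containing $x$ is within $O(r)$ of a point of a fence at which the scaled function $s$ is $O(r)$. The children along an arc of length $\approx r$ through that point have total mass $\gtrsim r$ and lie within $O(r)$ of $x$. This gives the lower bound.

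Thus $K$ is ADR. So is $E=K\times\re^{n-1}$, and $\sigma\approx\mu\times dy$. In $\Omega=\ree\setminus E$ we write $X=(z,y)$, and we take $A=\A\oplus I$.

When we work in one unit, we rescale it to $D'$, and rescale $h$, $\mu$ and $\delta$ by the same factor. Then $h\approx w$ and $\delta(z)\lesssim d(z)+s(\hat z)$. Outside the units, $h\gtrsim\delta$ by construction. So \eqref{eqw} gives the following alternative:
\begin{equation}\label{eqalt}
\delta(z)\lesssim h(z),\quad\text{or else}\quad z\in H\setminus B_0\text{ in some unit, and }\delta(z)\lesssim d(z).
\end{equation}

\step{Step 4: almost every point is inaccessible.}
All cells of a given generation are divided in the same proportions. Within a cell of generation 0, the events ``$x$ lies in a hidden child of a cell of generation $k$'', $k\geq0$, are therefore independent, with probabilities $\approx\rho_k$. Since $\sum\rho_k=\infty$, infinitely many of them occur for $\mu$-almost every $x$.

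Fix such an $x$, and a path in $\Omega$ from some $X$ to a point $(x,y)$. If $k$ is large and the $k$-th event occurs, the projection of the path to the plane crosses the fence around the hidden child, at a point $z$. In the normalized unit, $|z-x|\gtrsim\rho_k+|z|$, and $\delta(z)\lesssim s(z)\lesssim\tau_k(\rho_k+|z|)$. In the original scale, the lower bound for the radii of children gives $|z-x|\gtrsim\prod_{j=0}^kc\rho_j^2$. Hence, for infinitely many $k$, the path has a point $(z,y')$ with
$$\delta(z)\lesssim\tau_k|z-x|,\qquad \log(1/|z-x|)\lesssim k\log k.$$
Since $\tau_k\to0$, it is not a carrot path. If it is a $c\vp_\beta$-path, then $\tau_k\gtrsim(k\log k)^{-\beta}$ for these $k$, because $t\vp_\beta(t/\delta(X))$ is increasing in $t$. When $\alpha<1$ we have $\tau_k\approx k^{\alpha-1}$, so this is impossible for $\beta<1-\alpha$.

\step{Step 5: elliptic measure in the plane.}
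In this step, $\omega^z$ and $G$ refer to $\A$ in $\mathbb C\setminus K$.

\begin{lemma}\label{lplane}
Let $p>1/\alpha$, or let $p=\alpha=1$. If $0\leq f\in C_c(K)$ and $u(z)=\int f\,d\omega^z$, then $u(z)\lesssim\delta(z)^{-1/p}\|f\|_{L^p(\mu)}$ for all $z\notin K$.
\end{lemma}

\begin{proof}
Let $C$ be a cell of radius $R\leq\delta(z)/100$, and let $z_C\in\partial C$. Since $\delta\approx R$ on $\partial C$, we have $G(\cdot,z_C)\gtrsim1$ there. By symmetry and two applications of the maximum principle,
$$\omega^z(C\cap K)\lesssim G(z,z_C)=G(z_C,z)\lesssim h(z_C)/h(z)=\mu(C)/h(z).$$
Thus
\begin{equation}\label{eqom}
\omega^z\leq C\mu/h(z).
\end{equation}
Normalize $\|f\|_p=1$, and let $v$ be the solution with data $f^p$. By Jensen's inequality, $u^p\leq v\lesssim1/h$. This proves the lemma in the first case of \eqref{eqalt}. For the second case, we work in a normalized unit.

We first bound $u$ on the fence. Let $v_j=\min_{\partial B_j}v$, and let $v'$ be the solution in $D'$ with values $v_j$ on $\partial B_j$ and 0 on $\partial D$. Then $0\leq v'\leq v\lesssim1$ in $\{8\leq|z|\leq10\}$. By Green's identity for $v'$ and $w_0$, and Lemma \ref{lwall},
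$$\sum_{j\geq0}r_jv_j\approx\sum_{j\geq0}v_j\int_{\partial B_j}\partial_\nu w_0=\int_{\partial D}|\partial_\nu v'|\lesssim1.$$
By Harnack's inequality, $v\approx v_j$ on $\Sigma\cap B(x_j,3s_j)$ for $j\geq1$. Therefore $\|u\|_{L^p(\Sigma)}\lesssim1$.

Let $u_1$ be the solution in $H$ with boundary values $u|_\Sigma$. On $\partial B_0$ we have $u\lesssim\rho^{-1/p}$. So in $H\setminus B_0$,
$$u\leq u_1+C\rho^{-1/p}\min(1,b).$$
By \eqref{eqb}, and since $\alpha\geq1/p$, the last term is $\lesssim|z|^{-1/p}\leq d(z)^{-1/p}$. Moreover, $u_1(z)=\int_\Sigma k(z,x)u(x)\,|dx|$, where
$$k(z,x)\lesssim\frac{d(z)\,\lambda(|z|)\,\lambda(|x|)}{|\Phi(z)-\Phi(x)|^2}.$$
It remains to show that $\|k(z,\cdot)\|_{L^q(\Sigma)}\lesssim d(z)^{-1/p}$, where $q=p/(p-1)$.

If $\alpha=1$, or on the set where $|z|/2\leq|x|\leq2|z|$, we have $k\lesssim d(z)|z-x|^{-2}$, and the bound is immediate. Otherwise, let $r$ and $R$ be the smaller and the larger of $|z|$ and $|x|$. Then $|\Phi(z)-\Phi(x)|\gtrsim R\lambda(R)$, so $k\lesssim d(z)R^{-2}(R/r)^{1-\alpha}$. Since $q(1-\alpha)<1$, the $L^q$ norm of this part is $\lesssim d(z)|z|^{-2+1/q}\leq d(z)^{-1/p}$.
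\end{proof}

\step{Step 6: $L^p$-solvability.}
Let $p$ be as in Lemma \ref{lplane}, let $0\leq f\in C_c(E)$, and let $u$ be the solution in $\Omega$. By translation invariance in $y$ and Fubini's theorem, $\int u(z,y)\,dy$ is the planar solution with data $\int f(\cdot,y)\,dy$. Suppose that $f$ is supported in $B(X,R)$, with $R\geq\delta(X)$. Harnack's inequality, Lemma \ref{lplane} and H\"older's inequality in $y$ give
\begin{equation}\label{eqprod}
u(X)\lesssim\delta(X)^{1-n}\int u(z,y)\,dy\lesssim\Big(\frac R{\delta(X)}\Big)^{(n-1)(1-1/p)}\delta(X)^{-n/p}\|f\|_{L^p(\sigma)}.
\end{equation}
By Lemma \ref{lBL}, elliptic measure is weak-$A_\infty$. When $\alpha=p=1$, \eqref{eqprod} says that $d\omega^X/d\sigma\lesssim\delta(X)^{-n}$.

Now let $x\in E$, and let $f$ be supported in $B(x,4R)\setminus B(x,R)$. On $B(x,R)$, \eqref{eqprod} bounds $|u|$ by $(R/\delta)^n$ times the $L^p$ average of $f$ over $\Delta(x,4R)$. By ADR, the mean of $(R/\delta)^{1/2}$ over $B(x,R)$ is bounded. So Lemma \ref{lstd}(b), with $t=1/(2n)$, yields
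\begin{equation}\label{eqfar}
|u(Y)|\lesssim\Big(\frac{\delta(Y)}R\Big)^\gamma\Big(\fint_{\Delta(x,4R)}|f|^p\,d\sigma\Big)^{1/p},\qquad Y\in\Omega\cap B(x,R/2).
\end{equation}
Split a general $f$ into a local part and parts supported in dyadic annuli about $x$. Then \eqref{eqprod} and \eqref{eqfar} give $N_*u\lesssim(\mathcal M|f|^p)^{1/p}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator on $E$. Hence the problem is $L^p$-solvable for every $p>1/\alpha$. Choosing $\alpha\in(1/p,1-\beta)$ proves (ii). Choosing $\alpha=1$ proves (i), except for BMO-solvability.

\step{Step 7: BMO-solvability.}
Let $\alpha=1$ and $f\in C_c(E)$. We shall prove that
\begin{equation}\label{eqsq}
\iint_\Omega|\nabla u|^2\delta\lesssim\|f\|_2^2.
\end{equation}
This suffices, by the decomposition used in \cite[Section 4]{HLe}. Given $B(x,r)$, subtract from $f$ its mean over $\Delta(x,r)$. Split the result into $f_0$, supported in $B(x,16r)$, and $f_k$, $k\geq1$, supported in $B(x,2^{k+4}r)\setminus B(x,2^{k+2}r)$. The part $f_0$ is handled by \eqref{eqsq} and the John-Nirenberg inequality. For $k\geq1$, Caccioppoli's inequality and \eqref{eqfar} give
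$$\iint_{B(x,r)}|\nabla u_k|^2\delta\lesssim\iint_{B(x,2r)}u_k^2\,\delta^{-1}\lesssim k^22^{-2k\gamma}r^n\|f\|_{BMO}^2,$$
and the square roots of these bounds are summable.

To prove \eqref{eqsq}, put $\E(z)=\int|\nabla u(z,y)|^2dy$ and $U(z)=\int u(z,y)^2dy$. Let $v$ be the planar solution with data $\int f(\cdot,y)^2dy$. By Jensen's inequality, $U\leq v$. In particular, $\E$ is locally integrable, by Caccioppoli's inequality. Also $\dv\A\nabla U\approx\E$. So $v-U$ is a non-negative supersolution, and $\int G(z,\cdot)\,\E\lesssim v(z)$.

Take $z$ on the boundary of a cell $C$ of radius $R$. Then $G(z,\cdot)\gtrsim h/R$ in $C$, by the maximum principle, and $v(z)\lesssim\|f\|_2^2/R$, by \eqref{eqom}. Letting $C$ exhaust the plane, we find that
$$\int_{\mathbb C\setminus K}\E h\lesssim\|f\|_2^2.$$
By \eqref{eqalt}, it remains to show that in each normalized unit,
\begin{equation}\label{equnit}
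\int_{H\setminus B_0}\E\,d\lesssim\int_{D'}\E\,w.
\end{equation}

Let $g_H$ solve $-\Delta g_H=1$ in $H$, with $g_H=0$ off $H$; thus $g_H\approx d$ in $H$. Let $g$ solve $-\Delta g=1_H$ in $D'$, with $g=0$ on $\partial D'$. By the maximum principle in $H\setminus B_0$, we have $g+Cw\geq g_H$ there. The first part of the proof of Lemma \ref{lwall} applies to $g$, with $g_H$ in place of $e$; the source adds only $O(s(x)^2)$ to the estimate in $B(x,10s(x))$. Hence $g\lesssim S+g_H$, and $\partial_\nu g\lesssim1$ on every $\partial B_j$. Fix $C_2$ so that $\partial_\nu(g-C_2w_0)\leq0$ on these circles.

Let $\mathcal R=\{8<|z|<9\}$, and put
$$\bar u(y)=\fint_{\mathcal R}u(z,y)\,dz,\qquad V(z)=\int|u(z,y)-\bar u(y)|^2dy,\qquad J=\int_{\mathcal R}\E.$$
Then $\|\nabla\bar u\|_2^2\lesssim J$, and $\int_{\mathcal R}V\lesssim J$ by Poincar\'e's inequality. Over $D'$, the equation is $a\Delta_zu+\Delta_yu=0$, so
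$$a\Delta V=2\int\big(a|\nabla_zu|^2+\nabla_yu\cdot\nabla_y(u-\bar u)\big)\,dy.$$
Thus $c\E-CJ\leq\Delta V\leq C(\E+J)$.

Let $0\leq\chi\leq1$ be a cutoff equal to 1 for $|z|\leq8$ and to 0 for $|z|\geq9$, and set $\psi=\chi(g-C_2w_0)$. Then $\psi$ vanishes on $\partial D'$, and $\Delta\psi\leq C1_{\mathcal R}$. Green's identity gives
$$\int_{D'}\psi\,\Delta V=\int_{D'}V\Delta\psi+\sum_j\int_{\partial B_j}V\,\partial_\nu\psi\leq CJ.$$
Therefore $\int\chi g\,\E\lesssim\int_{D'}w_0\E+J\lesssim\int_{D'}w\,\E$. Since $d\lesssim g+w$ in $H\setminus B_0$, we obtain \eqref{equnit}. This completes the proof of Theorem \ref{t2}. \qed

\section{Proof of Theorem \ref{t3}: very weak local John implies weak local John}\label{s5}

Let $\mathcal O$ be the class of open sets with a given ADR constant that satisfy the very weak local John condition with a given $N_0$. It is invariant under similarities. Adding a segment to a carrot path shows that the function $\ac$ of Definition \ref{defJ} obeys a Harnack inequality:
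\begin{equation}\label{eqH}
\ac(X)\approx\ac(Y)\qquad\text{if }|X-Y|\leq\delta(X)/2.
\end{equation}
We assume that $\ac$ is not uniformly bounded over $\mathcal O$ on $\{\delta<\diam\pom\}$, and derive a contradiction.

Call $(E,\mu,U)$ a {\it limit} if there are $\Omega_k\in\mathcal O$ and $X_k\in\Omega_k$ with the following properties:
\begin{itemize}
\item $\pom_k\to E\neq\emptyset$ locally in Hausdorff distance, $\sigma_k\to\mu$ weakly, and $\liminf\diam\pom_k>0$;
\item $X_k\to X\notin E$, $\ac_k(X_k)\to\infty$, and $U$ is the component of $\ree\setminus E$ that contains $X$.
\end{itemize}
By our assumption and compactness, limits exist. In any limit, $\mu$ is an ADR measure with support $E$. By \eqref{eqH}, compact subsets of $U$ lie in $\Omega_k$ for large $k$, and $\ac_k\to\infty$ uniformly on them. So the points supplied by the very weak local John condition cannot accumulate in $U$. Consequently, for $x\in E$ and $0<r<\liminf\diam\pom_k$,
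\begin{equation}\label{eqext}
\overline B(x,r)\text{ contains the center of a ball of radius }r/N_0\text{ that misses }U\cup E.
\end{equation}
Since $\partial U\subset E$, the set $U$ has locally finite perimeter. We write $\partial^*U$ for its reduced boundary and $\nu$ for its inner normal (see \cite{Ma}). Points of $\ree$ are now written $(x,t)\in\re^n\times\re$.

A {\it flat limit of density $\Theta'$} is a limit of the form $(\{t=0\},\Theta'H^n\lfloor_{\{t=0\}},\{t>0\})$. Let $\Theta$ be the infimum of the densities of flat limits.

\begin{lemma}\label{lden}
We have $0<\Theta<\infty$, and every limit satisfies $\mu\geq\Theta\, H^n\lfloor_{\partial^*U}$.
\end{lemma}

\begin{proof}
Lower ADR gives $\Theta>0$. In any limit, both $U$ and its complement contain balls, so $H^n(\partial^*U)>0$. Let $\Theta'(\xi)$ be the density of $\mu$ with respect to $H^n$ at $\xi\in\partial^*U$. We use De Giorgi's theorem and differentiation of measures. At $H^n$-almost every such $\xi$, the blow-ups of $U$ converge in $L^1_{loc}$ to a half-space, and those of $\mu$ converge to $\Theta'(\xi)H^n$ on its boundary.

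By lower ADR, the blow-ups of $E$ converge to that hyperplane. A compact ball in the half-space is therefore eventually contained in the blow-ups of $U$. A diagonal argument and a rotation produce a flat limit of density $\Theta'(\xi)$. Thus $\Theta\leq\Theta'(\xi)<\infty$.
\end{proof}

Set $\eps_0=1/(100N_0)$, and let $\Omega\in\mathcal O$. Let $Q\subset\re^n$ be a half-open dyadic cube with center $x_Q$ and side $\ell\leq\diam\pom$, and let $t_Q\in\re$. Write $J_Q=(t_Q-\ell,t_Q+\ell)$ and $X_Q=(x_Q,t_Q+\ell/2)$. We say that $(Q,t_Q)$ is {\it flat} if $\pom$ meets $Q\times J_Q$, and
$$\pom\cap(17Q\times J_Q)\subset\{|t-t_Q|\leq\eps_0\ell\}.$$
It is {\it $T$-flat} if, in addition, $X_Q\in\Omega$ and $\ac(X_Q)\geq T$.

\begin{lemma}\label{lstep}
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is $T(\eps)$ such that, if $(Q,t_Q)$ is $T(\eps)$-flat, then $\sigma(R\times J_Q)\geq(\Theta-\eps)|R|$ for all dyadic cubes $R\subset15Q$ of side $\ell$.
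\item[(b)] There are $\eta>0$ and $T_1$ with the following property. If $(Q,t_Q)$ is $T_1$-flat and $\sigma(11Q\times J_Q)\leq(\Theta+\eta)|11Q|$, then there is $t'$ with $|t'-t_Q|\leq\eps_0\ell$ such that $(Q',t')$ is flat for every child $Q'$ of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $Q=[0,1)^n$ and $t_Q=0$. Consider any sequence of sets in $\mathcal O$ for which $(Q,0)$ is $k$-flat, and pass to a limit $(E,\mu,U)$ with $X_Q\in U$. In the interior $V$ of $17Q\times(-1,1)$, the set $E$ lies in the slab $\{|t|\leq\eps_0\}$. So $V\cap\{t>\eps_0\}\subset U$.

Apply \eqref{eqext} with $r=1/4$, at a point of $E$ in $\overline Q\times[-\eps_0,\eps_0]$. The resulting ball lies in $V$, misses $U$, and is too large to fit in the slab. It therefore meets $V\cap\{t<-\eps_0\}$. That set is connected and misses $E$, so it misses $U$. For every open cube $R\subset17Q$, the Gauss-Green formula and Lemma \ref{lden} now give, with $V_R=R\times(-1,1)$,
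\begin{equation}\label{eqGG}
\mu(V_R)\geq\Theta\, H^n(\partial^*U\cap V_R)\geq\Theta\int_{\partial^*U\cap V_R}\nu\cdot e_{n+1}\,dH^n=\Theta|R|.
\end{equation}
Since $\liminf\sigma_k(V_R)\geq\mu(V_R)$, part (a) follows by contradiction.

If (b) fails, we may choose the sequence so that the conclusion of (b) fails for every $k$, while $\sigma_k(11Q\times(-1,1))\leq(\Theta+1/k)|11Q|$. Then equality holds throughout \eqref{eqGG} when $R$ is the interior of $11Q$. So in $V_R$ we have $\nu=e_{n+1}$ almost everywhere and $\mu=\Theta H^n\lfloor_{\partial^*U}$. The first fact shows that $U$ agrees in $V_R$, up to a null set, with a half-space $\{t>t'\}$, where $|t'|\leq\eps_0$. The second shows that $E\cap V_R=\{t=t'\}\cap V_R$. For each child $Q'$ we have $17Q'\subset9Q$. By Hausdorff convergence, $(Q',t')$ is flat for large $k$, a contradiction.
\end{proof}

In the situation of (b), the segment $[X_Q,X_{Q'}]$ stays at distance $\approx\ell$ from $\pom$. By \eqref{eqH}, $X_{Q'}\in\Omega$ and $\ac(X_{Q'})\geq\ac(X_Q)/C_1$, where $C_1=C_1(n)$.

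Fix $\eps>0$, small compared with $\eta$, and put $T=\max(T_1,T(\eps))$. Choose a flat limit of density less than $\Theta+\eps$. Let $\Omega=\Omega_k$ be a late term of the sequence that defines it. Put $Q_0=[0,1)^n$, $t_{Q_0}=0$, and $m(F)=\sigma(F\times(-1,1))$ for $F\subset\re^n$. For large $k$, the pair $(Q_0,0)$ is $T$-flat, and
\begin{equation}\label{eqtop}
m(15Q_0)\leq(\Theta+\eps)|15Q_0|.
\end{equation}
We shall bound $\ac(X_{Q_0})$ independently of $k$. This is the desired contradiction.

Starting from $Q_0$, we grow a tree of $T$-flat cubes. We stop at $Q$ if one of the following holds:
$$\text{(I)}\quad\ac(X_Q)<C_1T;\qquad\qquad\text{(II)}\quad m(11Q)>(\Theta+\eta)|11Q|.$$
Otherwise, Lemma \ref{lstep}(b) makes all children of $Q$ $T$-flat, and we add them to the tree. Note that $J_Q\subset(-1,1)$ throughout.

\step{Claim.} The stopping cubes of type (II) cover at most half of $Q_0$.

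\medskip
Take finitely many such cubes $Q_i$ with the $11Q_i$ disjoint, and let $O=\bigcup_i11Q_i$. Decompose $15Q_0\setminus O$ into maximal dyadic cubes $R$ of side at most 1. We assert that each of them satisfies $m(R)\geq(\Theta-\eps)|R|$.

If $\ell(R)=1$, this is Lemma \ref{lstep}(a) for $Q_0$. Otherwise, the parent of $R$ meets some $11Q_i$ without being contained in it. Since $11Q_i$ is a union of dyadic cubes of side $\ell(Q_i)$, we have $\ell(Q_i)\leq\ell(R)$. Let $Q\supset Q_i$ be the dyadic cube of side $\ell(R)$. It belongs to the tree, and $R\subset15Q$, so Lemma \ref{lstep}(a) applies again. Therefore
$$m(15Q_0)\geq(\Theta+\eta)|O|+(\Theta-\eps)\big(|15Q_0|-|O|\big).$$
By \eqref{eqtop}, $|O|\leq C\eps/\eta$. The claim follows from Vitali's lemma, if $\eps/\eta$ is small enough.

\medskip
Two cases remain.

\smallskip\noindent{\bf Case 1}: the set $Z$ of points of $Q_0$ that lie in no stopping cube has $|Z|\geq1/4$. For $x\in Z$, the points $X_Q$ with $Q\ni x$ converge to a point $(x,t(x))\in\pom$. The polygonal line through them is a $C$-carrot path from $X_{Q_0}$. The end points form a Borel set that projects onto $Z$, so it has surface measure at least $1/4$. Hence $\ac(X_{Q_0})\leq C$.

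\smallskip\noindent{\bf Case 2}: the stopping cubes of type (I) have total measure at least $1/4$. For each such $Q$, the point $X_Q$ is joined by $C_1T$-carrot paths to a set $F_Q\subset B(X_Q,CT\ell(Q))$, with $\sigma(F_Q)\gtrsim\ell(Q)^n/T$. By Vitali's lemma, there is a subfamily for which these balls are disjoint and their fivefold dilates cover all of the balls. Projecting to $\re^n$, we see that $\sum\ell(Q)^n\gtrsim T^{-n}$ over this subfamily. The corresponding sets $F_Q$ are disjoint, and their union has measure $\gtrsim T^{-n-1}$.

To reach a point of $F_Q$ from $X_{Q_0}$, follow the polygonal line through the ancestors of $Q$ down to $X_Q$, and then the given carrot path. The result is a $CT$-carrot path. Hence $\ac(X_{Q_0})\leq CT^{n+1}$.

\smallskip
In both cases the bound does not depend on $k$, and Theorem \ref{t3} is proved. \qed

\begin{thebibliography}{AHMMT}

\bibitem[Ar]{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 22} (1968).

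\bibitem[Az]{Az} J. Azzam, Tangents, rectifiability, and corkscrew domains, {\it Publ. Mat.} {\bf 62} (2018).

\bibitem[AHMMT]{AHMMT} J. Azzam, S. Hofmann, J. M. Martell, M. Mourgoglou and X. Tolsa, Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem, {\it Invent. Math.} {\bf 222} (2020).

\bibitem[BL]{BL} B. Bennewitz and J. L. Lewis, On weak reverse H\"older inequalities for nondoubling harmonic measures, {\it Complex Var. Theory Appl.} {\bf 49} (2004).

\bibitem[CHM]{CHM} M. Cao, P. Hidalgo-Palencia and J. M. Martell, Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity, {\it Math. Ann.} (2024); arXiv:2202.06363.

\bibitem[CJ]{CJ} J. Capdevila Jov\'e, Very weak local John implies weak local John, arXiv:2612.04251.

\bibitem[D]{D} G. David, Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface, {\it Rev. Mat. Iberoamericana} {\bf 4} (1988).

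\bibitem[DJ]{DJ} G. David and D. Jerison, Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals, {\it Indiana Univ. Math. J.} {\bf 39} (1990).

\bibitem[DM]{DM} G. David and S. Mayboroda, Good elliptic operators on Cantor sets, {\it Adv. Math.} {\bf 383} (2021).

\bibitem[DS]{DS} G. David and S. Semmes, Quantitative rectifiability and Lipschitz mappings, {\it Trans. Amer. Math. Soc.} {\bf 337} (1993).

\bibitem[DKP]{DKP} M. Dindo\v s, C. Kenig and J. Pipher, BMO solvability and the $A_\infty$ condition for elliptic operators, {\it J. Geom. Anal.} {\bf 21} (2011).

\bibitem[HLe]{HLe} S. Hofmann and P. Le, BMO solvability and absolute continuity of harmonic measure, {\it J. Geom. Anal.} {\bf 28} (2018); arXiv:1607.00418.

\bibitem[HLMN]{HLMN} S. Hofmann, P. Le, J. M. Martell and K. Nystr\"om, The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability, {\it Anal. PDE} {\bf 10} (2017).

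\bibitem[LSW]{LSW} W. Littman, G. Stampacchia and H. Weinberger, Regular points for elliptic equations with discontinuous coefficients, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 17} (1963).

\bibitem[Ma]{Ma} F. Maggi, {\it Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem[Me]{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 17} (1963).

\bibitem[St]{St} D. W. Stroock, Diffusion semigroups corresponding to uniformly elliptic divergence form operators, {\it S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321, Springer, 1988.

\bibitem[TT]{TT} O. Tapiola and X. Tolsa, Connectivity conditions and boundary Poincar\'e inequalities, {\it Anal. PDE} {\bf 17} (2024).

\end{thebibliography}

\end{document}
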